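\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\rev}{\overleftarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\title{On reversible primes up to three digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Prime numbers, reversed radix representation, Hamming distance, enveloping sieve.}
\subjclass{Primary: 11A63; Secondary: 11N36, 11P32.}

\begin{document}

\begin{abstract}
It is conjectured that infinitely many primes remain prime when their digits are reversed.
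We prove this up to three digits: in every sufficiently large base, a positive proportion
of the primes have a digital reverse which differs from a prime in at most three places.
In every base $g\ge2$, the same holds with three replaced by an absolute constant.
The main step is an upper bound for pairs of primes three digit changes apart,
in which the factor $2$ of the parity barrier is lowered to $1.985$.
\end{abstract}

\maketitle

\section{Introduction}

Several questions on the digits of a single prime have been settled in recent years,
notably by Mauduit and Rivat~\cite{MR} and by Maynard~\cite{May}.
Much less is known when the digits of two primes are tied to each other.

Fix a base $g\ge2$. For an integer of length $N$,
\[
n=\sum_{0\le i<N}n_ig^i,\qquad n_i\in\{0,\dots,g-1\},\quad n_{N-1}\neq0,
\]
the \textsl{digital reverse} is $\rev n=\sum_{0\le i<N}n_ig^{N-1-i}$.
A prime $p$ is \textsl{reversible} if $\rev p$ is prime.
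The infinitude of reversible primes is not known in any base.
Like the twin prime conjecture, it is a binary problem subject to the parity obstruction.

In this paper we keep both numbers prime and allow the reversal to fail in a bounded number of places.
For two strings of $N$ digits, let $\dist$ denote the number of positions at which they differ.

\begin{theorem}\label{thm:main}
There are absolute constants $g_0$ and $c>0$ such that, for $g\ge g_0$ and all $N$ sufficiently
large in terms of $g$, at least
\[
c\,\frac{\varphi(g)}{g}\,\frac{g^N}{\log g^N}
\]
primes $p$ of length $N$ satisfy $\dist(\rev p,p')\le3$ for some prime $p'$ of length $N$.
\end{theorem}

The restriction on the base can be removed at the cost of a larger constant.

\begin{theorem}\label{thm:all}
There is an absolute constant $K_0$ with the following property.
In every base $g\ge2$, the primes $p$ for which $\rev p$ differs in at most $K_0$ digits
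from a prime of the same length have positive lower density in the set of primes.
\end{theorem}

Both statements follow from a result on arbitrary rearrangements of the digits.
Identify $\XX=\{0,\dots,g^L-1\}$ with the set of strings of $L$ digits.
An \textsl{isometry} of $\XX$ is a bijection preserving $\dist$.
Call a pair of digits $b=(b_1,b_0)$ \textsl{admissible} if $b_1\ne0$ and $(b_0,g)=1$, and put
\[
n_b(m)=b_1g^{L+1}+gm+b_0 .
\]

\begin{theorem}\label{thm:iso}
There are absolute constants $g_0$ and $c>0$ with the following property.
Let $g\ge g_0$, let $L$ be sufficiently large in terms of $g$, let $b,b'$ be admissible,
and let $\sigma$ be an isometry of $\XX$. Then for at least
\[
c\,\frac{g}{\varphi(g)}\,\frac{g^L}{\log g^L}
\]
elements $m\in\XX$ there is $m'\in\XX$ such that $n_b(m)$ and $n_{b'}(m')$ are prime and
$\dist(\sigma(m),m')\le3$.
\end{theorem}

We have not computed $g_0$ or $K_0$, and the lower bound for $L$ is ineffective because we use Siegel's theorem.
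The conjecture on reversible primes itself remains open.
In the generality of Theorem~\ref{thm:iso}, three cannot be replaced by zero:
take $g$ odd, $\sigma$ the identity, $b=(1,1)$ and $b'=(2,1)$.

Earlier approximations to the conjecture keep the reversal exact and relax primality.
Dartyge, Martin, Rivat, Shparlinski and Swaenepoel~\cite{DMRSS} found infinitely many $n$
such that $n$ and its binary reverse both have at most $8$ prime factors.
Bhowmik and Suzuki~\cite{BS1} proved analogues of the Dirichlet and Siegel--Walfisz theorems
for $\rev p$ when $g\ge31699$, and these were extended to all bases in \cite{BS2,DRS}.
Dartyge, Rivat and Swaenepoel~\cite{DRS} also showed that $\rev p$ has at most $\Omega_g$
prime factors infinitely often, with $\Omega_2=228$ and $\Omega_{10}=1378$.
As for the Hamming distance, Shi, Luca and Sol\'e~\cite{SLS} showed by a packing argument that
infinitely many pairs of primes differ in at most two digits.
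That argument does not bring two different sets close to each other,
and we know of no earlier result placing a reversed prime at bounded distance from a prime.

Our theorems are analogous to Linnik's approximation to Goldbach's problem by two primes and
boundedly many powers of two~\cite{Lin}. For that problem see \cite{Gal,HBP,PR}, and \cite{LL} for a recent
proof that six powers suffice. From these works we take the idea that an exponential sum
over digit changes is large only on a set of small measure.

We now outline the proof. Let $f$ be a weighted indicator function of the primes, and let $U$ be the
average over a family of one-digit changes, with Fourier multiplier $x(\theta)$.
Positivity reduces Theorem~\ref{thm:iso} to showing that $\langle f,U^3f\rangle$ is less than twice
its expected value $Q$. Let $M(\eta)$ be the $L^2$ mass of $\widehat f$ on the set where $x(\theta)\ge\eta$.
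The circle method gives essentially $M(\eta)\le Q$ for $\eta>3/5$.
The main new estimate is that, essentially,
\[
M(\eta)\le\frac{8Q}{1+\eta}
\]
for smaller fixed $\eta>0$, although the total mass is of order $\log g^L$.
These bounds suffice because
\begin{equation}\label{eq:C}
C_0:=\int_0^{3/5}\frac{24\eta^2}{1+\eta}\,d\eta+\int_{3/5}^13\eta^2\,d\eta
=24\log\frac85-\frac{1162}{125}=1.98408\ldots<2 .
\end{equation}
To prove the new estimate we majorize the primes by an enveloping sieve, as in \cite{RR,GT1},
and show that the sieve is equidistributed against squares of suitable functions with spectrum in that set.
We use the $W$-trick and Gowers' box norm in the manner of Green and Tao~\cite{GT2}.
The smallness of the set lets us raise the level of the sieve from $1/4$ to $(1+\eta)/4$,
and \eqref{eq:C} depends on this gain.

\section{Notation}

We write $e(\theta)=\exp(2\pi i\theta)$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$.
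The letter $p$ denotes a prime, $\varphi$ and $\mu$ are the Euler and M\"obius functions,
and $\omega(n)$ is the number of distinct prime factors of $n$.

We choose four parameters in the following order:
a small absolute constant $\eps>0$; a number $w$, large in terms of $\eps$;
any base $g$ which is large in terms of $\eps$ and $w$; and finally $L\to\infty$.
The symbol $o(1)$ refers to the last limit.
Implicit constants are absolute unless they carry a subscript.
The subscript $g$ allows dependence on $\eps$, $w$ and $g$. Put
\[
X=g^L,\quad W=\prod_{p\le w,\ p\nmid g}p,\quad Q=\frac{W}{\varphi(W)}\ll\log w,\quad
s=\Bigl\lfloor\frac g{\log g}\Bigr\rfloor,\quad \Delta=\frac{(\log g)^2}{g}.
\]
For $q\ge1$, we denote by $q_0$ the largest divisor of $q$ coprime to $g$.
For functions on $\Z$ we write
\[
\|F\|_r=\Bigl(\frac1X\sum_m|F(m)|^r\Bigr)^{1/r},\quad
\langle F,G\rangle=\frac1X\sum_mF(m)G(m),\quad
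\widehat F(\theta)=\sum_mF(m)e(m\theta).
\]

Fix a smooth function $\Psi\colon\R\to[0,1]$, supported in $(0,1)$, with $\int\Psi\ge1-\eps$.
Fix an admissible pair $b$, write $n(m)=n_b(m)$, and let
\[
f(m)=\frac{\varphi(g)}g\,\Psi\Bigl(\frac mX\Bigr)\,\one_{n(m)\text{ is prime}}\,\log n(m).
\]
Then $f$ is supported in $\XX$, $0\le f\le2\log X$, and $\|f\|_1=\int\Psi+o(1)$.

Let $\lambda_0$ be the probability measure on $\Z$ given by
\[
\lambda_0(Wvg^i)=\frac{s-|v|}{Ls(s-1)}\qquad(0\le i<L,\ 0<|v|<s).
\]
The integers $Wvg^i$ are distinct, so $\lambda_0(h)\le1/(Ls)$ for every $h$. Put
\[
UF=\lambda_0*F,\qquad x(\theta)=\widehat{\lambda_0}(\theta),\qquad
M(\eta)=\frac1X\int_{x(\theta)\ge\eta}|\widehat f(\theta)|^2\,d\theta ,
\]
where $\theta$ runs over $\R/\Z$. Finally, let
\[
\Theta(\eta)=\bigl\{\theta\in\R/\Z:\ \|Wg^i\theta\|\le2\Delta\text{ for at least $\eta L$ indices }0\le i<L\bigr\}.
\]

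\section{Auxiliary lemmas on digit changes}

We first study the set on which $x(\theta)$ is large.

\begin{lemma}\label{lem:x}
We have $-1/(s-1)\le x(\theta)\le1$ and
\[
x(\theta)\le\frac1L\#\{0\le i<L:\|Wg^i\theta\|\le\Delta\}+(\log g)^{-2}.
\]
In particular, $x(\theta)\ge\eta$ implies $\theta\in\Theta(\eta-\eps)$.
\end{lemma}
\begin{proof}
The number $x(\theta)$ is the average over $i$ of $(A_i-s)/(s(s-1))$, where
$A_i=|\sum_{0\le v<s}e(vWg^i\theta)|^2\in[0,s^2]$.
Each term is at most $A_i/s^2\le\min(1,(2s\|Wg^i\theta\|)^{-2})$, and $2s\Delta\ge\log g$.
\end{proof}

Define $\alpha$ by $g^\alpha=10(\log g)^2$, so that $\alpha\to0$ as $g\to\infty$.

\begin{lemma}\label{lem:Theta}
Let $\xi\in\R$.
\begin{enumerate}
\item[(i)] For $0<\eta\le1$, we have $\meas\Theta(\eta)\le X^{\alpha-\eta}$.
\item[(ii)] If $(q,g)=1$ and $q'=q/(q,W)$ lies in $[\sqrt g,X]$, then
\[
\#\{a\bmod q: a/q+\xi\in\Theta(\eps)\}\le q\,(q')^{-\eps/10}.
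\]
\item[(iii)] For all $q\le X$ and $j\in\{1,g\}$, we have
\[
\#\{a\bmod q: ja/q+\xi\in\Theta(\eps)\}\ll_g q\,q_0^{-\eps/10}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If $\|g^i\beta\|\le2\Delta$, the $(i+1)$-th digit of $\beta\in[0,1)$ takes one of at most $5(\log g)^2$ values.
Hence the set of $\beta$ for which this holds for at least $\eta\ell$ indices $0\le i<\ell$ is covered by at most
\begin{equation}\label{eq:cover}
2^\ell(5(\log g)^2)^\ell g^{(1-\eta)\ell}=g^{(1+\alpha-\eta)\ell}
\end{equation}
intervals of length $g^{-\ell}$. Taking $\ell=L$ and $\beta=W\theta$ gives (i).

In (ii), for each $i$ the point $Wg^i(a/q+\xi)$ runs uniformly over a coset of $\frac1{q'}\Z/\Z$.
If $q'<g$, Markov's inequality bounds the proportion of $a$ in question by
$(4\Delta+1/q')/\eps\le g^{-1/3}$, which is enough.
If $q'\ge g$, put $\ell=\lfloor\log q'/\log g\rfloor$ and cover $[0,L)$ by at most $2L/\ell$
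consecutive blocks of length $\ell$.
For $\theta\in\Theta(\eps)$, a proportion at least $\eps/4$ of the blocks contain at least $\eps\ell/4$
indices with $\|Wg^i\theta\|\le2\Delta$.
By \eqref{eq:cover}, a given block has this property for a proportion at most $2g^{(\alpha-\eps/4)\ell}$ of the $a$.
Markov's inequality now gives the proportion
\[
8\eps^{-1}g^{(\alpha-\eps/4)\ell}\le g^{-\eps\ell/5}\le(q')^{-\eps/10}.
\]

For (iii), write $a/q\equiv a_0/q_0+a_1/(q/q_0)\pmod1$, fix $a_1$, and apply (ii) to $ja_0\bmod q_0$.
The case $q_0\le W\sqrt g$ is trivial.
\end{proof}

The next lemma is a form of Romanov's argument~\cite{Rom}.
For $h\ne0$ let $\varrho(h)=\prod_{p\mid h,\,p\nmid gW}(1-1/p)^{-1}$.

\begin{lemma}\label{lem:div}
Let $h$ have law $\lambda_0$, let $h_0$ be an integer with $|h_0|\le X^2$, and let $y\ge2$ and $k\ge1$. Then
\[
\E\,\one_{h\ne h_0}\sum_{\substack{p\mid h-h_0\\ p>y,\ p\nmid gW}}\frac1p\ll y^{-1/4}
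\qquad\text{and}\qquad
\E\,\one_{h\ne h_0}\varrho(h-h_0)^k\ll_k1.
\]
\end{lemma}
\begin{proof}
For the first bound it suffices to treat $y<p\le2y$. Write $h=Wvg^i$.
If $y\le s^2$, fixing $i$ shows that $p\mid h-h_0$ has probability at most $2/p+1/s\ll y^{-1/2}$.
If $s^2<y\le L^2$, fixing $v$ gives probability at most $1/\mathrm{ord}_p(g)+1/L$.
This is $\ll y^{-1/4}$ unless $\mathrm{ord}_p(g)\le y^{1/4}$, which happens for
$\ll y^{1/2}\log g\ll y^{3/4}$ primes.
If $y>L^2$, then $h-h_0$ has $\ll L\log g\ll y^{3/4}$ prime factors.
This proves the first bound.

If the sum over $p>y$ is at most $1$, then $\varrho(h-h_0)\le C\log y$ with an absolute constant $C$.
Thus $\varrho(h-h_0)>C\log y$ has probability $\ll y^{-1/4}$, and the second bound follows.
\end{proof}

We use the fundamental lemma of the sieve \cite[Chapter~6]{FI} in the following form.
Remove $\rho(p)\le4$ residue classes modulo each $p\le y$ from an interval of $X'\le X$ integers.
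The number of remaining integers is $\ll X\prod_{p\le y}(1-\rho(p)/p)$ if $y\le X^{1/100}$.
If $\log y\le2(\log L)^5$, it equals
\begin{equation}\label{eq:FL}
X'\prod_{p\le y}\Bigl(1-\frac{\rho(p)}p\Bigr)+O\bigl(X\exp(-\sqrt L)\bigr).
\end{equation}

\begin{lemma}[$L^2$- and $L^4$-bounds]\label{lem:L4}
We have $\|Uf\|_2^2\ll Q$ and $\|Uf\|_4\ll Q$.
\end{lemma}
\begin{proof}
For $r\in\{2,4\}$, we have $\|Uf\|_r^r=\E X^{-1}\sum_m\prod_{j\le r}f(m+h_j)$
with independent $h_j$ of law $\lambda_0$.
For distinct $h_1,\dots,h_k$ with $k\le4$, sieving by the primes $p\le X^{1/100}$ not dividing $g$ gives
\[
\frac1X\sum_m\prod_{j\le k}f(m+h_j)\ll Q^{k-1}\prod_{j<j'}\varrho(h_j-h_{j'})^{k-1}.
\]
Indeed, the local factor $(1-\rho(p)/p)(1-1/p)^{-k}$ is at most $(1-1/p)^{1-k}$,
and it is at most $1$ if $p$ divides none of the differences.
By Lemma~\ref{lem:div} and H\"older's inequality, the $r$-tuples with exactly $k$ distinct entries contribute
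$\ll Q^{k-1}(2\log X/(Ls))^{r-k}\ll Q^{r-1}$.
\end{proof}

Let $\lambda,\lambda'$ be probability measures on $\Z$ and let $V$ be real and finitely supported.
The \textsl{box norm} is defined by
\begin{equation}\label{eq:box}
\|V\|_{\lambda,\lambda'}^4=\E\,\frac1X\sum_mV(m)V(m+h)V(m+h')V(m+h+h'),
\end{equation}
where $h$ is the difference of two samples from $\lambda$, $h'$ is the difference of two samples from $\lambda'$,
and all samples are independent. We call $(h,h')$ \textsl{degenerate} if
\[
\mathfrak d:=hh'(h+h')(h-h')
\]
vanishes.

\begin{lemma}\label{lem:box}
We have $|\langle V,(\lambda*G)(\lambda'*G')\rangle|\le\|V\|_{\lambda,\lambda'}\|G\|_2\|G'\|_4$.
\end{lemma}
\begin{proof}
Let $k,k'$ be independent with laws $\lambda,\lambda'$. After translating $m$, the inner product is
\[
\frac1X\sum_m\E\,V(m+k+k')G(m+k')G'(m+k).
\]
Two applications of the Cauchy--Schwarz inequality bound the expectation by
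\[
\mathscr N(m)\,(\E|G(m+k')|^2)^{1/2}(\E|G'(m+k)|^2)^{1/2},
\qquad \mathscr N(m)^4=\E\prod_{i,j\in\{1,2\}}V(m+k_i+k_j').
\]
Since $\|\mathscr N\|_4=\|V\|_{\lambda,\lambda'}$, H\"older's inequality with exponents $4,2,4$ completes the proof.
\end{proof}

\section{The top of the spectrum}

In this section we prove the following bound by the circle method.

\begin{proposition}\label{prop:top}
We have $M(\frac35+5\eps)\le Q+\eps$.
\end{proposition}

We use three known results.
The first is Vinogradov's bound \cite[Theorem~3.1]{Vau}:
if $|\theta-a/q|\le q^{-2}$, $(a,q)=1$ and $q\le y$, then
\begin{equation}\label{eq:Vin}
\sum_{p\le y}e(p\theta)\log p\ll(yq^{-1/2}+y^{4/5}+(yq)^{1/2})(\log y)^4.
\end{equation}
The second is Montgomery's density estimate \cite[Theorem~12.2]{Mon}.
For $\frac12\le u\le1$ and $T\ge2$, the $L$-functions of the primitive characters of conductor at most $R$ have together
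\begin{equation}\label{eq:dens}
\ll(R^2T)^{\frac52(1-u)}(\log RT)^{14}
\end{equation}
zeros $\rho$ with $\Re\rho\ge u$ and $|\Im\rho|\le T$.
The third is Iwaniec's zero-free region \cite[Theorem~2]{Iwa}.
There is an absolute constant $c>0$ such that, if $\chi$ is a character modulo $r\ge3$, $L(\rho,\chi)=0$ and
\begin{equation}\label{eq:Iw}
\Re\rho>1-\frac{c}{\log\prod_{p\mid r}p+(\ell\log2\ell)^{3/4}},\qquad \ell=\log(r(|\Im\rho|+3)),
\end{equation}
then $\chi$ and $\rho$ are real. The division into good and bad characters below follows Bourgain~\cite{Bou}.

Put $\Theta=\Theta(\frac35+4\eps)$, $\Psi_1(y)=\Psi((y-n(0))/(gX))$ and
\[
S(\theta)=\sum_p\Psi_1(p)e(p\theta)\log p,\qquad S_0(\beta)=\int\Psi_1(y)e(\beta y)\,dy .
\]
Let $\mathfrak M(A)$ be the set of $a/q+\beta$ with $q\le L$ and $|\beta|\le A/X$.

\begin{lemma}\label{lem:S}
The integral of $|S(\theta)|^2$ over the $\theta\notin\mathfrak M(L)$ with $g\theta\in\Theta$ is $o(X)$.
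\end{lemma}
\begin{proof}
Let $P=X^{2/5-\eps}$. Write $\theta=a/q+\beta$ with $(a,q)=1$, $q\le X/P$ and $|\beta|\le P/(qX)$.

\textsl{Minor arcs.}
If $q>P$, then \eqref{eq:Vin} and partial summation give $S(\theta)\ll_gX^{4/5+\eps/2}L^4$.
By Lemma~\ref{lem:Theta}(i), these $\theta$ contribute $\ll_gX^{1+\alpha-3\eps}L^8=o(X)$.

\textsl{Major arcs.}
For $q\le P$, expansion in characters gives
\begin{equation}\label{eq:major}
S\Bigl(\frac aq+\beta\Bigr)=\frac{\mu(q)}{\varphi(q)}S_0(\beta)
+\frac1{\varphi(q)}\sum_{\chi\bmod q}\tau(\overline\chi)\chi(a)R(\beta,\chi),
\end{equation}
where $\tau$ is the Gauss sum and
$R(\beta,\chi)=\sum_p\Psi_1(p)\chi(p)e(p\beta)\log p-\one_{\chi=\chi_0}S_0(\beta)$.
The primes here exceed $q$, so $R(\beta,\chi)$ depends only on the primitive character inducing $\chi$.
If $r$ is the conductor, then $|\tau(\overline\chi)|^2\le r$.

We have $S_0(\beta)\ll_gX(1+X|\beta|)^{-2}$, and the series $\sum_q\mu^2(q)qq_0^{-\eps/10}\varphi(q)^{-2}$ converges.
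Outside $\mathfrak M(L)$ we have $q>L$ or $X|\beta|>L$.
Hence, by Lemma~\ref{lem:Theta}(iii), the first term of \eqref{eq:major} contributes $o(X)$.

Let $\chi$ be primitive of conductor $r\le P$, and put $T_r=X^\eps P/r$.
For $|\beta|\le P/(rX)$, the explicit formula gives
\[
R(\beta,\chi)=-\sum_{|\Im\rho|\le T_r}\int\Psi_1(y)y^{\rho-1}e(\beta y)\,dy+O_g(X^{1/2}),
\]
where $\rho$ runs over the non-trivial zeros attached to $\chi$.
The zeros above height $T_r$ have been removed by repeated integration by parts.
Now apply Plancherel's theorem, together with the bound
\[
\int\Psi_1(y)^2y^{\rho+\overline{\rho'}-2}\,dy\ll_gX^{\Re\rho+\Re\rho'-1}(1+|\Im\rho-\Im\rho'|)^{-2}
\]
and the fact that a unit interval contains $O_g(L)$ of the ordinates. We obtain
\[
\mathscr E(\chi):=\frac1X\int_{|\beta|\le P/(rX)}|R(\beta,\chi)|^2d\beta
\ll_gL\sum_{|\Im\rho|\le T_r}X^{2(\Re\rho-1)}+\frac P{rX}.
\]
Since $r^2T_r\le X^{4/5-\eps}$, a dyadic application of \eqref{eq:dens} shows that,
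over all these characters, the number of such zeros with $\Re\rho\ge u$ is
$\ll_gX^{(2-2\eps)(1-u)}L^{15}$ for $u\ge\frac12$.
The zeros with $\Re\rho<\frac12$ are counted by symmetry.

Call $\chi$ \textsl{bad} if one of its zeros with $|\Im\rho|\le T_r$ satisfies $X^{1-\Re\rho}\le L^{15/\eps}$,
and \textsl{good} otherwise. Splitting $\Re\rho$ into intervals of length $1/L$, we find
\[
\sum_{\chi\text{ good}}\mathscr E(\chi)\ll_gL^{-13},\qquad
\sum_{\chi\text{ bad}}\mathscr E(\chi)\ll_gL^{17},\qquad
\#\{\chi\text{ bad}\}\ll_gL^{15+30/\eps}.
\]
By orthogonality in $a$, the good characters in \eqref{eq:major} contribute at most
\[
X\sum_{\chi\text{ good}}\mathscr E(\chi)\sum_{q\le P,\ r\mid q}\frac r{\varphi(q)}\ll_gXL^{-11}.
\]

We claim that for each fixed $A$, every bad character has $r_0>L^A$ once $L$ is large.
Suppose that $r_0\le L^A$. Then the region \eqref{eq:Iw} has width $\gg_{g,A}L^{-4/5}$ up to height $X$,
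so it contains the offending zero. (For $r=1$ use the principal character modulo $3$.)
Thus $\chi$ and the zero are real, and so $r\le8gL^A$.
Siegel's theorem gives $1-\rho\gg_{g,A}L^{-1/2}$, a contradiction.

By the Cauchy--Schwarz inequality and Lemma~\ref{lem:Theta}(iii), the bad characters therefore contribute
\[
\ll_gXL^{15+30/\eps}\sum_{\chi\text{ bad}}\mathscr E(\chi)
\sum_{q\le P,\ r\mid q}\frac{rq}{\varphi(q)^2}L^{-A\eps/10}.
\]
This is $o(X)$ when $A$ is large enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
By Lemma~\ref{lem:x}, it suffices to bound the mass of $\widehat f$ on $\Theta$.
Detecting the class $b_0\bmod g$ by additive characters gives
$|\widehat f(\theta)|\le\max_{j}|S((\theta+j)/g)|$.
So by Lemma~\ref{lem:S}, the set $\Theta\setminus\mathfrak M(gL)$ contributes $o(1)$.
On $\mathfrak M(gL)$, with $(a,q)=1$, the Siegel--Walfisz theorem gives
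\[
\Bigl|\widehat f\Bigl(\frac aq+\beta\Bigr)\Bigr|
=\one_{(q,g)=1}\frac{\mu^2(q)}{\varphi(q)}\,X\Bigl|\int\Psi(y)e(X\beta y)\,dy\Bigr|+O_g(XL^{-10}).
\]
The moduli $q\mid W$ contribute at most $\sum_{q\mid W}1/\varphi(q)+o(1)=Q+o(1)$.
For the other squarefree $q$ coprime to $g$, we have $q'=q/(q,W)>1$.
If $q'<\sqrt g$, then $\|Wg^i(a/q+\beta)\|>2\Delta$ for all $i\le L/2$, so the arc does not meet $\Theta$.
By Lemma~\ref{lem:Theta}(ii), the remaining arcs contribute at most
\[
\sum_{k\mid W}\frac k{\varphi(k)^2}\sum_{q'\ge\sqrt g}\frac{(q')^{1-\eps/10}}{\varphi(q')^2}+o(1),
\]
which is less than $\eps/2$ because $g$ is large in terms of $\eps$ and $w$.
\end{proof}

\section{Setting up the enveloping sieve}\label{sec:setup}

This section and the next three prove our main estimate.

\begin{proposition}\label{prop:mass}
For $10\eps\le\eta\le\frac23$, we have $M(\eta)\le\bigl(\frac8{1+\eta}+O(\eps)\bigr)Q$.
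\end{proposition}

Since $M$ is decreasing, we may assume that $\eta$ is one of the finitely many multiples of $\eps$ in this range.

\subsection*{The test function}
Take a smooth $\kappa\colon[0,1]\to[0,1]$ which is $0$ on $[0,\eta-\eps]$ and $1$ on $[\eta,1]$.
Let $J=\lceil(\log L)^4\rceil$, and consider the Bernstein polynomial
\[
B(x)=\sum_{j=0}^J\kappa(j/J)\binom Jjx^j(1-x)^{J-j}.
\]
It has the following properties.
\begin{enumerate}
\item[(B1)] On $[0,1]$, we have $0\le B\le1$ and $B\to\kappa$ uniformly,
and $|B^{(k)}|\le\max|\kappa^{(k)}|$ for every $k$.
\item[(B2)] $B$ vanishes at $0$ to order at least $9\eps J$, and the absolute values of its coefficients
sum to at most $3^J$. Hence there is $c_\eps>0$ such that $|B(x)|\le\exp(-J)$ for complex $|x|\le2c_\eps$.
\item[(B3)] On $[-c_\eps,\eta-2\eps]$, we have $|B|\le\exp(-2\eps^2J)$.
\end{enumerate}
The derivative bound holds because $B^{(k)}(x)$ is $J(J-1)\cdots(J-k+1)$ times an average of
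$k$-th differences of $\kappa$ with step $1/J$.
Property (B3) follows from (B2) and Hoeffding's inequality.
As $g$ is large, $x(\theta)$ takes its values in $[-c_\eps,1]$.

Put $F=B(U)f$. Since $B(x)\ll_\eps|x|$ on $[-c_\eps,1]$, Lemma~\ref{lem:L4} gives $\|F\|_2^2\ll_\eps Q$.
By Parseval's identity, (B1), (B3), the bound $\|f\|_2^2\ll_gL$ and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:dual}
M(\eta)\le(1+o(1))\|F\|_2^2,\qquad
\|F\|_2^2\le\langle f,F\rangle+o(1),\qquad
\langle f,F\rangle^2\le\|f\|_1\langle f,F^2\rangle .
\end{equation}

\subsection*{The majorant}
For $y\ge w$ let
\[
\nu_y(m)=\prod_{p\le y,\ p\nmid g}\frac p{p-1}\one_{p\nmid n(m)}.
\]
Thus $\nu_y\ll\log y$ and $\nu_w\le Q$.
Let $z$ be the first term of the sequence $w,w^2,w^4,\dots$ with $\log z\ge(\log L)^5$. Put
\[
\vartheta=\frac{1+\eta}4-2\eps .
\]
Let $\mathscr D$ be the set of squarefree $d\le X^{\vartheta/2}$ with $\omega(d)\le(\log L)^2$
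and with all prime factors larger than $z$. Put $H=\sum_{d\in\mathscr D}1/\varphi(d)$.
As $\mathscr D$ is closed under taking divisors, Selberg's construction \cite[Chapter~7]{FI}
gives real weights $\xi_d$ on $\mathscr D$ with
$\xi_1=1$, $|\xi_d|\le1$ and $\sum_{d,d'}\xi_d\xi_{d'}/[d,d']=1/H$. Let
\[
Y(m)=H\Bigl(\sum_{d\mid n(m)}\xi_d\Bigr)^2.
\]
Without the restriction on $\omega(d)$, the sum $H$ would be at least
$\frac\vartheta2\log X\prod_{p\le z}(1-1/p)$.
By Rankin's trick, the restriction removes $\ll2^{-(\log L)^2}(\log X)^2=o(1)$.
Since $Y(m)=H$ on the support of $f$, we obtain
\begin{equation}\label{eq:maj}
f\le\Bigl(\frac2\vartheta+o(1)\Bigr)\nu_zY\one_\XX .
\end{equation}

From now on, $K$ denotes a quantity of size $\exp(O_g((\log L)^3))$, not always the same.
Note that $K\exp(-cJ)\to0$ for every fixed $c>0$.

For squarefree $q$, let $C_q(n)=\prod_{p\mid q}(p\one_{p\mid n}-1)$ be the Ramanujan sum.
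Inserting $\one_{d\mid n}=d^{-1}\sum_{q\mid d}C_q(n)$, we get
\[
Y(m)=\sum_qc_qC_q(n(m)),\qquad c_q=H\sum_{q\mid[d,d']}\frac{\xi_d\xi_{d'}}{[d,d']}.
\]
Here $c_1=1$ and $|c_q|\le K/q$.
The moduli $q$ are squarefree, are at most $X^\vartheta$, and have at most $2(\log L)^2$ prime factors,
all larger than $z$. Write
\[
Y=1+Y_1+Y_2,
\]
where $Y_1$ contains the terms with $1<q\le X^{1/10}$ and $Y_2$ those with $q>X^{1/10}$.
Expand $C_q(n)=\sum_{d\mid(q,n)}d\mu(q/d)$.
Then each $Y_i(m)$ becomes a sum over $d\mid n(m)$ with coefficients bounded by $K$,
where $\omega(d)\le2(\log L)^2$, and $d\le X^{1/10}$ for $Y_1$ and $d\le X^\vartheta$ for $Y_2$.
Since $\omega(n(m))\ll_gL$ on $\XX$, it follows that $|Y_1|,|Y_2|\le K$ on $\XX$.

We also need a short divisor sum which approximates $\nu_z$ pointwise.
The use of Chebyshev polynomials for this purpose comes from Linial and Nisan~\cite{LN}.

\begin{lemma}\label{lem:cheb}
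There is a function $\nu^\sharp(m)=\sum_{d\mid n(m)}a_d$ with $|\nu^\sharp-\nu_z|\le\exp(-L^{1/6})$ on $\XX$,
where $|a_d|\le X^{o(1)}$ and $a_d$ is supported on squarefree $d\le X^{o(1)}$ composed of primes $p\le z$, $p\nmid g$.
\end{lemma}
\begin{proof}
Let $k=\lceil\log_2(g^2X)\rceil$ and $t=\lfloor L^{3/4}\rfloor$. With $\mathsf T_t$ the Chebyshev polynomial, put
\[
\mathscr P(y)=\mathsf T_t(1+(1-y)/k)/\mathsf T_t(1+1/k).
\]
Then $\mathscr P(0)=1$, and $|\mathscr P(y)|\le2\exp(-t/\sqrt k)\le\exp(-L^{1/5})$ for $1\le y\le k$.
Newton's formula gives $\mathscr P(y)=\sum_{j\le t}\pi_j\binom yj$ with $|\pi_j|\le2^j$.
Evaluate this at $y=\#\{p\le z:p\mid n(m)\}$ and multiply by $\prod_{p\le z,\,p\nmid g}p/(p-1)$.
The result is a divisor sum of the required form, since $z^t=X^{o(1)}$.
\end{proof}

The three estimates that we need are as follows.

\begin{lemma}\label{lem:small}
We have $\langle(\nu_z-\nu_w)\one_\XX,F^2\rangle\ll_\eps(\log w)^{-2}$.
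\end{lemma}

\begin{lemma}\label{lem:medium}
We have $\langle\nu^\sharp Y_1\one_\XX,F^2\rangle=o(1)$.
\end{lemma}

\begin{lemma}\label{lem:large}
We have $\langle\nu^\sharp Y_2\one_\XX,F^2\rangle=o(1)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
On $\XX$ we have, uniformly,
\[
\nu_zY=\nu_w+(\nu_z-\nu_w)+\nu^\sharp Y_1+\nu^\sharp Y_2+o(1).
\]
Since $w$ is large, \eqref{eq:dual}, \eqref{eq:maj} and the three lemmas give
\[
\|F\|_2^4\le\frac2\vartheta\bigl(Q\|F\|_2^2+\eps^2\bigr)+o(1).
\]
Hence $\|F\|_2^2\le2Q/\vartheta+O(\eps)$, and the assertion follows from \eqref{eq:dual}.
\end{proof}

\section{Small primes}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $y<z$ be a term of the sequence $w,w^2,w^4,\dots$, and put $V=(\nu_{y^2}-\nu_y)\one_\XX$.
By telescoping, it suffices to prove
\begin{equation}\label{eq:smallgoal}
\langle V,F^2\rangle\ll_\eps(\log y)^{-2}.
\end{equation}

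We first show that
\begin{equation}\label{eq:smallbox}
\|V\|_{\lambda_0,\lambda_0}^4\ll(\log y)^4(y^{-1/4}+L^{-1}).
\end{equation}
In \eqref{eq:box}, the degenerate pairs have probability $\ll1/L$, and $V\ll\log y$.
For a non-degenerate pair, $m$ runs over an interval.
Expand the product into $16$ terms and evaluate each by \eqref{eq:FL}.
The local factors at $p\le y$ are the same in all terms, and their product is $\ll(\log y)^4$.
The factor at a prime $y<p\le y^2$, $p\nmid g$, is $1+O(p^{-2})$ if $p\nmid\mathfrak d$, and $1+O(p^{-1})$ otherwise.
So the product of these factors is
\[
1+O\Bigl(\frac1y+\sum_{\substack{y<p\le y^2\\ p\mid\mathfrak d,\ p\nmid g}}\frac1p\Bigr).
\]
The terms $1$ cancel in the alternating sum.
Applying Lemma~\ref{lem:div} to each of the four factors of $\mathfrak d$, we obtain \eqref{eq:smallbox}.

Next we approximate $F$ by a function whose $L^4$ norm is controlled in terms of $y$.
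By (B1), (B2) and Cauchy's estimates, the derivatives of $B(x)/x^2$ up to order $50$ are $O_\eps(1)$ on $[-c_\eps,1]$.
Extend this function to a compactly supported one with the same property. Fourier inversion gives
\[
B(x)=x^2\int_\R\gamma(t)\exp(itx)\,dt\quad(-c_\eps\le x\le1),\qquad \gamma(t)\ll_\eps(1+|t|)^{-50}.
\]
Put $t_0=(\log y)^{1/10}$ and $G=\int_{|t|\le t_0}\gamma(t)\exp(itU)Uf\,dt$.
The operator $\exp(itU)$ is unitary on $\ell^2$ and has norm at most $\exp|t|$ on $\ell^4$.
By Lemma~\ref{lem:L4},
\[
\|G\|_2\ll_\eps Q^{1/2},\qquad\|G\|_4\ll_\eps Q\exp(t_0),\qquad\|F-UG\|_2\ll_\eps Q^{1/2}(\log y)^{-4}.
\]
Lemma~\ref{lem:box} and \eqref{eq:smallbox} now give
\[
\langle V,F^2\rangle\ll_\eps Q(\log y)^{-3}+Q^{3/2}\exp(t_0)(\log y)(y^{-1/16}+L^{-1/4}).
\]
Since $Q\ll\log y$ and $\log y\le(\log L)^5$, this implies \eqref{eq:smallgoal}.
\end{proof}

\section{Medium denominators}

\begin{proof}[Proof of Lemma~\ref{lem:medium}]
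Put $V=\nu^\sharp Y_1\one_\XX$ and $t=\lceil\eps J\rceil$, and let $\lambda$ be the $t$-fold convolution of $\lambda_0$.
By (B2), we have $F=\lambda*G$ with $\|G\|_2,\|G\|_4\ll_g3^JL$.
By Lemma~\ref{lem:box}, it suffices to prove
\begin{equation}\label{eq:medgoal}
\|V\|_{\lambda,\lambda}^4\le K\exp(-20J).
\end{equation}

Let $\eta_*=\exp(-20/\eps)$. As $g$ is large, Lemmas~\ref{lem:x} and \ref{lem:Theta}(i) give
\[
\max_h\lambda(h)\le\int_0^1|x(\theta)|^td\theta\le\eta_*^t+\meas\Theta(\eta_*/2)\le2\exp(-20J).
\]
Since $|V|\le K$, the degenerate pairs in \eqref{eq:box} make an acceptable contribution.

Fix a non-degenerate pair. Let $\mathscr I$ be the interval of $m$ for which all four points
$m$, $m+h$, $m+h'$, $m+h+h'$ lie in $\XX$.
Let $A^\sharp$ and $A_1$ be the means, over a full period in $m$,
of the products of $\nu^\sharp$ and of $Y_1$ over the four points.
The two periods are coprime.
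Expanding the divisor sums, we see that the sum over $m$ in \eqref{eq:box} equals
\[
\#\mathscr I\cdot A^\sharp A_1+O(X^{2/5+o(1)}).
\]
The same expansion without $Y_1$, together with Lemma~\ref{lem:cheb}, gives $\#\mathscr I\cdot A^\sharp\ll X(\log z)^4$.

To bound $A_1$, expand the four copies of $Y_1$ in Ramanujan sums with moduli $q_1,\dots,q_4>1$.
The mean of each term factors over primes. Suppose that $p$ divides exactly $j\ge1$ of the moduli.
The local mean is $0$ if $j=1$, is $(-1)^j(1-j)$ if $p\nmid\mathfrak d$, and is $O(p^{j-1})$ in any case.
Since $|c_q|\le K/q$ and $\omega(|\mathfrak d|)\ll_gL$, we get
\[
|A_1|\le K\Bigl(\prod_{p>z}\bigl(1+O(p^{-2}+\one_{p\mid\mathfrak d}\,p^{-1})\bigr)-1\Bigr)\le\frac Kz .
\]
As $\log z\ge(\log L)^5>20J$, this proves \eqref{eq:medgoal}.
\end{proof}

\section{Large denominators}

In this section $V=\nu^\sharp Y_2\one_\XX$ and $\Theta=\Theta(\eta-3\eps)\subseteq\Theta(\eps)$.
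By Lemma~\ref{lem:Theta}(i),
\begin{equation}\label{eq:measT}
\meas\Theta\le X^{4\eps-\eta}\le X^{-6\eps}.
\end{equation}
The following estimate determines the level $\vartheta$.

\begin{lemma}\label{lem:typeI}
For $0<|h|<X$, the function $V_h(m)=V(m)V(m+h)$ satisfies
\[
\frac1X\int_\Theta|\widehat{V_h}(\theta)|^2d\theta\ll_gX^{-\eps/5000}.
\]
\end{lemma}
\begin{proof}
Put $D=X^{2\vartheta+\eps/2}$, so that $X^{1/2}\le D\le X^{5/6}$.
On the interval $\XX\cap(\XX-h)$, the function $V_h$ is a linear combination of indicator functions of
residue classes to moduli $r\le D$.
By the divisor bound, the absolute values of the coefficients belonging to one modulus sum to at most $X^{o(1)}$.
By \cite[Lemma~2.2]{Vau}, we therefore have
\begin{equation}\label{eq:tI}
|\widehat{V_h}(\theta)|\le X^{o(1)}\sum_{r\le D}\min\Bigl(\frac Xr,\frac1{\|r\theta\|}\Bigr)
\le X^{o(1)}\Bigl(\frac Xq+D+q\Bigr)
\end{equation}
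whenever $|\theta-a/q|\le q^{-2}$, $(a,q)=1$ and $q\le2X$.

Write $\theta=a/q+\beta$ with $(a,q)=1$, $q\le D$ and $|\beta|\le1/(qD)$. We claim that
\begin{equation}\label{eq:tI2}
|\widehat{V_h}(\theta)|\le X^{o(1)}\Bigl(D+\frac X{q(1+X|\beta|)}\Bigr).
\end{equation}
For $X|\beta|\le1$ this is \eqref{eq:tI}.
Otherwise, choose a reduced fraction $a_1/q_1$ with $q_1\le2/(q|\beta|)$ and $|\theta-a_1/q_1|\le q|\beta|/(2q_1)$.
It differs from $a/q$, so $1\le qq_1|\beta|+q^2|\beta|/2$, and hence $q_1\ge1/(2q|\beta|)$.
Now \eqref{eq:tI} with $q_1$ gives \eqref{eq:tI2}, because $Xq|\beta|\le X/D\le D$.

Let $\delta=1/200$, and consider first the $\theta\in\Theta$ with $q>X^\delta$ or $X|\beta|>X^\delta$.
By \eqref{eq:measT}, the first term in \eqref{eq:tI2} contributes at most
\[
X^{4\eps-\eta-1+o(1)}D^2=X^{-3\eps+o(1)}.
\]
By Lemma~\ref{lem:Theta}(iii) and the convergence of $\sum_qq^{\eps/20-1}q_0^{-\eps/10}$,
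the second term contributes at most
\[
X^{o(1)}\Bigl(X^{-\delta}+\sum_{q>X^\delta}q^{-1}q_0^{-\eps/10}\Bigr)\le X^{-\eps/4000+o(1)}.
\]

There remain the arcs with $q\le X^\delta$ and $X|\beta|\le X^\delta$, whose total measure is $\ll X^{3\delta-1}$.
Here we use that $Y_2$ contains no small denominators.
Expand both copies of $\nu^\sharp$, split $m$ into classes modulo $q$, and sum by parts. This gives
\[
|\widehat{V_h}(\theta)|\le X^{2\delta+o(1)}\max\Bigl|\sum_{\substack{m\in\mathscr I\\ m\equiv j\ (\mathrm{mod}\ k)}}Y_2(m)Y_2(m+h)\Bigr|,
\]
where the maximum is over intervals $\mathscr I\subseteq\XX$ and classes $j$ to moduli $k\le X^{\delta+o(1)}$.
Up to an error $O(D)$, the inner sum is $\#\mathscr I$ times
\[
\sum_{q_1,q_2>X^{1/10}}c_{q_1}c_{q_2}\,
\operatorname{mean}_m\bigl(\one_{m\equiv j\ (\mathrm{mod}\ k)}C_{q_1}(n(m))C_{q_2}(n(m+h))\bigr),
\]
the mean being taken over a full period.
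This mean vanishes unless $q_1/(q_1,k)=q_2/(q_2,k)$.
If $d$ denotes the common value, the mean is at most $(q_1,k)(q_2,k)(d,h)$ in absolute value.
The last display is thus bounded by
\[
X^{o(1)}\sum_{d>X^{1/10}/k}\frac{(d,h)}{d^2}\le X^{-1/10+\delta+o(1)}.
\]
Hence $|\widehat{V_h}(\theta)|\le X^{9/10+3\delta+o(1)}$, and these arcs contribute at most $X^{-1/5+9\delta+o(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
For $0<u\le\frac12$, the function $\Lambda_u(\theta)=\max(0,1-\|\theta\|/u)$
is the Fourier transform of a probability measure on $\Z$.
The function $\Gamma=2\Lambda_{2\Delta}-\Lambda_\Delta$ takes values in $[0,1]$ and equals $1$ for $\|\theta\|\le\Delta$. Put
\[
\Xi(\theta)=\sum_{\substack{I\subseteq\{0,\dots,L-1\}\\ \#I\ge(\eta-3\eps)L}}\
\prod_{i\in I}\Gamma(Wg^i\theta)\prod_{i\notin I}\bigl(1-\Gamma(Wg^i\theta)\bigr).
\]
The sum over all subsets $I$ would be $1$, so $0\le\Xi\le1$.
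By Lemma~\ref{lem:x}, we have $\Xi(\theta)=1$ whenever $x(\theta)\ge\eta-2\eps$.
Define $F_1$ by $\widehat{F_1}=\Xi\widehat F$.
By (B3), $\|F-F_1\|_2\le\exp(-2\eps^2J)\|f\|_2$. Since $|V|\le K$, it follows that
\[
\langle V,F^2\rangle=\langle V,F_1^2\rangle+o(1).
\]

In each factor with $i\in I$, split $\Gamma$ into its two terms.
This writes $F_1$ as a sum of at most $3^L$ functions $\lambda*G$,
where $\lambda$ is a probability measure and $\widehat\lambda$ vanishes outside $\Theta$.
The absolute values of the Fourier coefficients of $1-\Gamma$ sum to at most $4$.
Hence $\|G\|_r\le4^L\|F\|_r\le5^L$ for $r=2,4$, by (B2).
Lemma~\ref{lem:box} gives
\[
|\langle V,F_1^2\rangle|\le225^L\max\|V\|_{\lambda,\lambda'},
\]
the maximum being over pairs of such measures. By Parseval's identity,
\[
\|V\|_{\lambda,\lambda'}^4=\E_{h'}\frac1X\int_0^1|\widehat\lambda(\theta)|^2|\widehat{V_{h'}}(\theta)|^2d\theta
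\le\E_{h'}\frac1X\int_\Theta|\widehat{V_{h'}}(\theta)|^2d\theta .
\]
The event $h'=0$ has probability $\int|\widehat{\lambda'}|^2\le X^{-6\eps}$ by \eqref{eq:measT},
so it contributes at most $KX^{-6\eps}$. For $|h'|\ge X$ we have $V_{h'}=0$.
Lemma~\ref{lem:typeI} therefore yields
\[
\langle V,F_1^2\rangle\ll_g\bigl(225\,g^{-\eps/20000}\bigr)^L=o(1),
\]
since $g$ is large in terms of $\eps$.
\end{proof}

\section{Proof of the main theorems}

We first combine the two spectral bounds.

\begin{proposition}\label{prop:three}
With $C_0$ as in \eqref{eq:C}, we have $\langle f,U^3f\rangle\le(C_0+O(\eps))Q$.
\end{proposition}
\begin{proof}
We have $\langle f,U^3f\rangle=X^{-1}\int x(\theta)^3|\widehat f(\theta)|^2d\theta$.
The set where $x(\theta)<10\eps$ contributes at most $10\eps\|Uf\|_2^2\ll\eps Q$, by Lemma~\ref{lem:L4}.
The rest equals
\[
(10\eps)^3M(10\eps)+\int_{10\eps}^13\eta^2M(\eta)\,d\eta .
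\]
Apply Proposition~\ref{prop:mass} for $\eta\le\frac35+5\eps$ and Proposition~\ref{prop:top} for larger $\eta$.
\end{proof}

We now pass from additive shifts to changes of digits.
Call the step from $m\in\XX$ to $m+Wvg^i$ \textsl{carry-free} if the $i$-th digit of $m$ plus $Wv$ lies in $[0,g)$.
Such a step changes exactly one digit.
Let $U_0$ be the operator obtained from $U$ by retaining only the carry-free steps.
For functions on $\XX$, let $A_i$ be the average over all $g$ values of the $i$-th digit, and let
$A=L^{-1}\sum_{0\le i<L}A_i$. Each $A_i$ is an orthogonal projection.

\begin{lemma}\label{lem:u}
The function $u=U_0f$ satisfies $\|u\|_1\ge1-O(\eps)$ and $\langle u,Au\rangle\le C_0+O(\eps)$.
\end{lemma}
\begin{proof}
Call a digit extreme if it is within $sW$ of $0$ or of $g-1$.
At most $\eps g/2$ digits are extreme.
By Hoeffding's inequality, at most $X\exp(-\eps^2L/2)$ elements of $\XX$ have more than $\eps L$ extreme digits.
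From any other element, a step is carry-free with probability at least $1-\eps$.
This gives the first bound.

All steps are multiples of $W$, so $u(m)=0$ unless $(n(m),W)=1$.
Fix $i$ and all the digits other than the $i$-th.
Let $u_j$ be the value of $u$ when the $i$-th digit is $j$, and put $u_j=0$ for $j\notin[0,g)$.
Since $(g,W)=1$, the sequence $u_j$ is supported on $\varphi(W)$ classes modulo $W$. In the identity
\[
s\sum_ju_j=\sum_k\sum_{0\le v<s}u_{k+Wv},
\]
the inner sum is therefore non-zero for at most $(g+(s+1)W)/Q\le(1+\eps)g/Q$ integers $k$.
The Cauchy--Schwarz inequality gives
\[
\frac1g\Bigl(\sum_ju_j\Bigr)^2\le\frac{1+\eps}Q\sum_{|v|<s}\frac{s-|v|}{s^2}\sum_ju_ju_{j+Wv}.
\]
Sum over the fixed digits and average over $i$. Since $0\le u\le Uf$, we obtain
\[
\langle u,Au\rangle\le\frac{1+\eps}Q\Bigl(\langle u,Uu\rangle+\frac{\|u\|_2^2}s\Bigr)
\le\frac{1+\eps}Q\Bigl(\langle f,U^3f\rangle+\frac{\|Uf\|_2^2}s\Bigr).
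\]
The second bound follows from Proposition~\ref{prop:three} and Lemma~\ref{lem:L4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Let $f,u$ be the functions attached to $b$, and $f',u'$ those attached to $b'$.
The operator $A$ is $1/g$ times the identity plus $1/(gL)$ times the sum over all strings at distance one.
Hence it commutes with every isometry, and $u'\circ\sigma$ also satisfies the bounds of Lemma~\ref{lem:u}.
For $G=u+u'\circ\sigma\ge0$, we have
\[
\langle G,AG\rangle=\frac1L\sum_i\|A_iG\|_2^2\ge\|G\|_1^2\ge4-O(\eps).
\]
Expanding the left-hand side gives
\begin{equation}\label{eq:cross}
\langle u,A(u'\circ\sigma)\rangle\ge2-C_0-O(\eps)\ge\frac1{100},
\end{equation}
once $\eps$ is fixed small enough. This choice fixes $w$ and $g_0$ as absolute constants, and so $Q\ll1$.

A non-zero term of the inner product in \eqref{eq:cross} consists of strings $m,m_1,m_2,m'$ with
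$f(m)f'(m')>0$ and
\[
\dist(m,m_1)=1,\qquad\dist(m_1,m_2)\le1,\qquad\dist(\sigma(m_2),m')=1 .
\]
Then $\dist(\sigma(m),m')\le3$.
So if $\mathscr G$ is the set of $m$ counted in the theorem, we may replace $u$ by $U_0(f\one_{\mathscr G})$ in \eqref{eq:cross}.
By H\"older's inequality and Lemma~\ref{lem:L4},
\[
\frac1{100}\le\|U(f\one_{\mathscr G})\|_2\|Uf'\|_2
\le\|f\one_{\mathscr G}\|_1^{1/3}\|Uf\|_4^{2/3}\|Uf'\|_2
\ll\|f\one_{\mathscr G}\|_1^{1/3}.
\]
Since $f\le2(\varphi(g)/g)\log X$, we conclude that $\#\mathscr G\gg(g/\varphi(g))X/\log X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=N-2$, and let $\sigma$ reverse strings of length $L$.
For each of the $\varphi(g)^2$ pairs of digits $b_1,b_0$ coprime to $g$,
apply Theorem~\ref{thm:iso} with $b=(b_1,b_0)$ and $b'=(b_0,b_1)$.
The reverse of $n_b(m)$ is $n_{b'}(\sigma(m))$. Summing over the pairs gives the assertion.
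\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $k$ be the least positive integer with $g^k\ge g_0$, and regard blocks of $k$ digits as digits in base $g^k$.
The base-$g$ reversal of a string of $kL$ digits reverses the order of the blocks
and applies a fixed permutation to the value of each block. It is therefore an isometry in base $g^k$.

Apply Theorem~\ref{thm:iso} in that base with $b=b'=(g^k-1,g^k-1)$.
These end blocks are fixed by the reversal.
For every large multiple $N$ of $k$, we obtain $\gg_gg^N/N$ primes $p$ of length $N$ in base $g$
such that $\rev p$ agrees with a prime of length $N$ outside three blocks.
The multiples of $k$ have bounded gaps, so these primes have positive lower density in the set of primes.
Thus the theorem holds with $K_0=3\lceil\log_2g_0\rceil$.
\end{proof}

\end{document}
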